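\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Logarithmic equilibrium measure]{The support of the logarithmic equilibrium measure on arbitrary compact sets in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equilibrium measure, Logarithmic potential, Minimal surfaces, Mean curvature, Rectifiability, Riesz energy}
\subjclass[2020]{Primary 31B15; Secondary 28A75, 53A10}

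\begin{document}

\begin{abstract}
Hardin, Saff and Stahl proved that the logarithmic equilibrium measure of a set of revolution in $\R^3$ lives on its outermost part. We remove the symmetry assumption. For any compact set $B$ of positive capacity, the support avoids every minimal surface spanned by $B$, is rectifiable, and has no more area than any surface enclosing $B$. On a smooth closed surface the measure lives where the mean curvature $H$ is positive, and its density is at most $H^2/4\pi$. No further local restriction exists. We also determine the support on every torus of revolution, and show that the area bound holds for the Riesz $s$-kernel in $\R^d$ exactly when $s\le d-3$.
\end{abstract}

\maketitle

\section{Introduction}

For $p,q\in\R^d$ let $k_s(p,q):=|p-q|^{-s}$ if $s>0$, and $k_0(p,q):=\log(1/|p-q|)$. The {\em $s$-energy} of a configuration $\omega_N=\{p_1,\dots,p_N\}$ is
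$$
E_s(\omega_N):=\sum_{i\ne j}k_s(p_i,p_j),
$$
and $\omega_N$ is {\em optimal} on a compact set $B$ if it has least energy among the $N$-point subsets of $B$. If $B$ has positive $s$-capacity, then optimal configurations are distributed, as $N\to\infty$, according to the {\em equilibrium measure} $\mu_{s,B}$. This is the probability measure on $B$ that minimizes
$$
I_s(\nu):=\iint k_s(p,q)\,d\nu(p)\,d\nu(q).
$$

For $s\ge d-2$ the maximum principle forces the support of $\mu_{s,B}$ to contain essentially the whole outer boundary of $B$ (see \cite{L}). For smaller $s$ that principle fails, and locating the support becomes the first problem. Hardin, Saff and Stahl \cite[Theorem 5]{HSS} treated the case $d=3$, $s=0$ for sets of revolution, showing that in each horizontal plane only the circle of $B$ farthest from the axis can meet the support. On a torus they found the support to be a band in the outer half. For the limiting problem of an infinitely thin torus, they bounded its angular half-width by $\pi/3$. Brauchart, Hardin and Saff \cite{BrHS} continued this study for $0<s<1$. D\k{a}browski and Orponen \cite{DO} recently proved that the logarithmic equilibrium measure is absolutely continuous on $C^{1,\alpha}$ curves. They point to the lack of general structural results for $s<d-2$, name \cite{HSS} as an exception, and ask for estimates of the dimension of equilibrium measures on fractal sets.

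In this paper we show that the phenomenon of \cite{HSS} needs neither symmetry nor smoothness. Let $B\subset\R^3$ be any compact set of positive logarithmic capacity. The support of $\mu_{0,B}$ misses every minimal surface with boundary in $B$ (Theorem~\ref{minimal}); horizontal discs give back the theorem of \cite{HSS}. The support is also rectifiable, and
\begin{equation}\label{mainarea}
\Ha^2(G\cap\supp\mu_{0,B})\le\Ha^2(\partial G)
\end{equation}
for every bounded open set $G$ with Lipschitz boundary, where $\Ha^2$ is Hausdorff measure (Theorem~\ref{area}). Thus the support always has finite area, even when $B$ is a fractal of dimension greater than two. This may be compared with the theorems of Jones and Wolff \cite{JW,W93}, by which a planar equilibrium measure is carried by a set of $\sigma$-finite length. In the plane, however, the closed support may have positive area. For the Newtonian kernel in $\R^3$ even the dimension of the measure may exceed two \cite{W95}.

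On a smooth closed surface, the mean curvature $H$ is positive on the support and
$$
d\mu_{0,B}\le \frac{H^2}{4\pi}\,dA
$$
(Theorem~\ref{density}). Every germ of a surface with $H>0$ can be closed up so that the support is the whole surface and this bound is nearly attained (Theorem~\ref{sharp}). For the torus we obtain an exact equation for the width of the band and prove that the width is monotone in the ratio of the radii. The limiting half-width is the root $1.004\ldots$ of $3\sin\theta+\theta(2-\cos\theta)=4$ (Theorems~\ref{torus} and~\ref{limit}). Finally, the analogue of \eqref{mainarea} in $\R^d$ holds if and only if $s\le d-3$ (Theorem~\ref{riesz}).

Several of our tools come from geometry. Functions that are subharmonic on minimal surfaces, Riesz kernels among them, and the hulls they define are studied in \cite{HL,DF}. Lemma~\ref{lap} rests on the computation behind Simon's monotonicity formula \cite{Si}. Lemma~\ref{calib}(a) is the familiar calibration argument for mean convex level sets (cf.\ \cite{HI}). A relative of Theorem~\ref{sharp}, for the distance kernel on nearly round plane curves, appears in \cite{St}.

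\section{Preliminaries}

Except in Section~\ref{rieszsec}, we take $d=3$ and $s=0$. For a compactly supported probability measure $\nu$ put
$$
u^\nu(p):=\int\log|p-q|\,d\nu(q),
$$
the negative of the logarithmic potential. This function is upper semicontinuous. Throughout, $B$ is a compact set of positive capacity, and
$$
\mu=\mu_B:=\mu_{0,B},\qquad u:=u^\mu,\qquad L:=-I_0(\mu).
$$
We use the following classical facts (see \cite[Chapters I, II]{L} and \cite[Chapter 4]{BHS}).
\begin{enumerate}
\item[(F1)] We have $u\ge L$ on $\supp\mu$, and $u\le L$ on $B$ outside a set of capacity zero. Such a set has Hausdorff dimension zero. If $u\le L$ also holds on $B'\setminus B$, where $B'\supset B$ is compact, then $\mu_{B'}=\mu_B$.
\item[(F2)] For optimal configurations $\omega_N$ on $B$ we have $E_0(\omega_N)/N^2\to -L$, and their normalized counting measures tend weak-star to $\mu$.
\item[(F3)] If $\nu_j\to\nu$ weak-star on a compact set and $p_j\to p$, then $I_0(\nu)\le\liminf I_0(\nu_j)$ and $u^\nu(p)\ge\limsup u^{\nu_j}(p_j)$.
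\end{enumerate}
The compact set $\{p\in B\mid u(p)\ge L\}$ contains $\supp\mu$. We call it the {\em contact set} of $B$.

A measure is {\em planar} if it is supported in a plane. If $\mu$ is supported in a plane $\Pi$, then Frostman's maximum principle gives $u\ge L$ on $\Pi$, and hence
\begin{equation}\label{planar}
u\ge L\ \text{ on }\Pi,\qquad u>L\ \text{ off }\Pi .
\end{equation}
In particular, $\mu_B$ is not planar when $B$ has interior points. If $\nu$ is not planar, its covariance matrix is positive definite. So there is $c>0$ such that
\begin{equation}\label{cov}
\int\big((p-q)\cdot n\big)^2\,d\nu(q)\ge c\qquad(p\in\R^3,\ |n|=1).
\end{equation}

For $0<\eps\le1$ let $\ell_\eps(p):=\frac12\log(|p|^2+\eps^2)$. The smooth functions $u^\nu_\eps:=\ell_\eps*\nu$ decrease to $u^\nu$ as $\eps\downarrow0$. For every unit vector $n$,
\begin{equation}\label{trace}
\Delta\ell_\eps(p)-\partial_n^2\ell_\eps(p)=\frac{2\big(\eps^2+(p\cdot n)^2\big)}{(|p|^2+\eps^2)^2}\ge0 .
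\end{equation}
We write $\BB(p,r)$ for the open ball with center $p$ and radius $r$.

\section{Restriction to surfaces}

Let $S\subset\R^3$ be a smooth embedded surface, not necessarily complete, with area element $dA$ and unit normal $n$. Its mean curvature $H$ is normalized by $\Delta_Sp=-2Hn$, so that $H=1$ on the unit sphere with the outward normal. For $p\in S$ and $q\in\R^3$ put
$$
a(p,q):=\frac{(p-q)\cdot n(p)}{|p-q|^2},\qquad a(p,p):=0,
$$
and
\begin{equation}\label{Fdef}
F^\nu(p):=\int a\,(H(p)-a)\,d\nu(q)=\frac{H(p)^2}{4}-\int\Big(a-\frac{H(p)}2\Big)^2d\nu(q).
\end{equation}

\begin{lemma}\label{lap}
The functions $u^\nu$ and $F^\nu$ are locally integrable on $S$, and, in the sense of distributions,
\begin{equation}\label{lapeq}
\Delta_Su^\nu=2\pi\,\nu|_S-2F^\nu\,dA .
\end{equation}
Locally, in isothermal coordinates $\zeta$, the function $u^\nu+C|\zeta|^2$ is subharmonic for some constant $C$. If $H\equiv0$, one may take $C=0$.
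\end{lemma}

\begin{proof}
Fix $q$ and write $h=(p-q)\cdot n(p)$ and $Q=|p-q|^2+\eps^2$. By \eqref{trace},
$$
\Delta_S\,\ell_\eps(\cdot-q)=\frac{2\eps^2}{Q^2}+\frac{2h^2}{Q^2}-\frac{2Hh}{Q}\ \ge\ -\frac{H^2}{2}.
$$
Since $u^\nu_\eps$ decreases to $u^\nu$, this gives the subharmonicity.

Let $\varphi\in C_c^\infty(S)$. If $q\in S$, then $h=O(|p-q|^2)$ on $\supp\varphi$. So the last two terms above converge boundedly as $\eps\to0$, while $2\eps^2Q^{-2}dA\to2\pi\delta_q$. If $q\notin S$, all terms converge uniformly on $\supp\varphi$. Extending $\varphi$ by zero off $S$, we obtain in both cases
$$
\int_S\log|p-q|\,\Delta_S\varphi\,dA=2\pi\varphi(q)+2\int_S\varphi\Big(a-\frac H2\Big)^2dA-\frac12\int_S\varphi H^2dA .
$$
The left side is bounded for $q\in\supp\nu$. Take $\varphi\ge0$ and integrate with respect to $d\nu(q)$. Tonelli's theorem then gives the integrability of $F^\nu$ and \eqref{lapeq}.
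\end{proof}

Take isothermal coordinates centered at $p\in S$, and let $\DD_t$ be the disc $|\zeta|<t$. If $u^\nu(p)>-\infty$, then Lemma~\ref{lap} and Jensen's formula give
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}u^\nu(re^{i\vartheta})\,d\vartheta-u^\nu(p)=\int_0^r\Big(\pi\nu(\DD_t)-\int_{\DD_t}F^\nu dA\Big)\frac{dt}{\pi t}.
\end{equation}

\subsection{Minimal surfaces spanned by $B$}

Let $f:M\to\R^3$ be a smooth minimal immersion of a connected surface without boundary. We say that $\Sigma=f(M)$ is {\em spanned by $B$} if $\dist(f(\xi),B)\to0$ as $\xi$ leaves the compact subsets of $M$. Then $B\cup\Sigma$ is compact. We allow $\Sigma$ to meet $B$, or to lie in $B$. By Lemma~\ref{lap}, $u^\nu\circ f$ is subharmonic. Since $M$ cannot be compact, the maximum principle yields
\begin{equation}\label{maxpr}
\sup_\Sigma u^\nu\le\max_Bu^\nu\qquad\text{for every }\nu.
\end{equation}

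\begin{theorem}\label{minimal}
Suppose $B\subset\R^3$ is compact with positive capacity and $\Sigma$ is a minimal surface spanned by $B$. Then
$$
\Sigma\cap\supp\mu_B=\emptyset\qquad\text{and}\qquad\mu_{B\cup\Sigma}=\mu_B.
$$
If $\mu_B$ is not planar, then $u<L$ on $\Sigma$.
\end{theorem}

\begin{proof}
Let $\nu_N$ be the normalized counting measure of an optimal configuration $\omega_N=\{p_1,\dots,p_N\}$. For $p\in B$ and each $i$, optimality gives
$$
\sum_{j\ne i}\log|p-p_j|\le\sum_{j\ne i}\log|p_i-p_j|.
$$
Summing over $i$, we find that $u^{\nu_N}\le-E_0(\omega_N)/(N(N-1))$ everywhere on $B$. By \eqref{maxpr} the same bound holds on $\Sigma$.

Let $S$ be the image of a small open piece of $M$ on which $f$ is an embedding. For $\varphi\in C_c(S)$ the function $q\mapsto\int_S\varphi(p)\log|p-q|\,dA(p)$ is continuous. Hence (F2) gives $u\le L$ almost everywhere on $S$, and then everywhere on $S$ by subharmonicity. So $u\le L$ on $\Sigma$, and $\mu_{B\cup\Sigma}=\mu_B$ by (F1).

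If $u<L$ on $\Sigma$, then $\Sigma$ misses the support by (F1). Otherwise $u\equiv L$ on $\Sigma$, by the strong maximum principle. Then \eqref{lapeq} shows, for each piece $S$, that $\mu(S)=0$ and $\int a^2d\mu=0$ almost everywhere on $S$. The second condition puts $\supp\mu$ in a plane $\Pi$. By \eqref{planar}, $S$ is a relatively open subset of $\Pi$. Since $\mu(S)=0$, it misses $\supp\mu$.
\end{proof}

\subsection{Sets of revolution}

We adopt the notation of \cite{HSS}. For a compact subset $A$ of the half-plane $\{(x,y)\mid x\ge0\}$, let $\Gamma(A)$ be the set obtained by revolving $A$ about the $y$-axis. Let $\lambda_A$ be the image of $\mu_{\Gamma(A)}$ in the half-plane, and let $A_+$ consist of the rightmost points of the horizontal sections of $A$.

\begin{corollary}\label{rev}
If $\Gamma(A)$ has positive capacity, then $\supp\lambda_A\subset A_+$. Moreover, suppose that a catenary arc $x=c\cosh((y-y_0)/c)$, $y_1\le y\le y_2$, with $c>0$, has both endpoints in $A$. Then $\supp\lambda_A$ misses the region
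$$
y_1<y<y_2,\qquad x\le c\cosh((y-y_0)/c).
$$
\end{corollary}

\begin{proof}
For the first assertion apply Theorem~\ref{minimal} to horizontal discs. For the second, apply it to the catenoid $\Sigma$, and then to the horizontal discs spanned by $\Gamma(A)\cup\Sigma$.
\end{proof}

The first assertion is \cite[Theorem 5]{HSS}, without the assumption made there that $A_+$ avoids the axis.

\section{The area of the support}

In this section $G$ is a bounded open set with Lipschitz boundary, and
$$
g(p):=\int\frac{p-q}{|p-q|^2}\,d\mu(q).
$$
This integral converges absolutely for almost every $p\in\R^3$, and at such points $\nabla u_\eps(p)\to g(p)$.

\begin{lemma}\label{calib}
\begin{enumerate}
\item[(a)] The perimeter of $\{u>L\}$ in $G$ is at most $\Ha^2(\partial G)$.
\item[(b)] If $\mu$ is not planar, then $1/|g|$ is locally integrable in $\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
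For $\delta>0$ let $X:=\nabla u_\eps/(|\nabla u_\eps|^2+\delta^2)^{1/2}$, so that $|X|\le1$. If $n$ is a unit vector parallel to $\nabla u_\eps$, then
\begin{equation}\label{div}
\dv X=\frac{\delta^2\Delta u_\eps+|\nabla u_\eps|^2(\Delta u_\eps-\partial_n^2u_\eps)}{(|\nabla u_\eps|^2+\delta^2)^{3/2}} .
\end{equation}
By \eqref{trace}, $\Delta u_\eps-\partial_n^2u_\eps\ge0$ for every unit vector $n$. Summing over an orthonormal basis gives $\Delta u_\eps\ge0$. Hence $\dv X\ge0$.

(a) Let $\eta:\R\to[0,1]$ be smooth and nondecreasing. The divergence theorem for the field $\eta(u_\eps)X$ gives
$$
\int_G\eta'(u_\eps)\,\nabla u_\eps\cdot X\le\Ha^2(\partial G).
$$
Letting $\delta\to0$, we get $\int_G|\nabla(\eta\circ u_\eps)|\le\Ha^2(\partial G)$. Now let $\eps\to0$, and then let $\eta$ increase to the indicator function of $(L,\infty)$. The claim follows because total variation is lower semicontinuous under $L^1$ convergence.

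(b) Let $G$ be a ball. By \eqref{cov} and \eqref{trace}, both $\Delta u_\eps-\partial_n^2u_\eps$ and $\Delta u_\eps$ are bounded below on $G$ by a constant $c>0$ independent of $\eps$ and $n$. So \eqref{div} gives
$$
c\int_G(|\nabla u_\eps|^2+\delta^2)^{-1/2}\le\int_G\dv X\le\Ha^2(\partial G).
$$
Let $\eps,\delta\to0$ and apply Fatou's lemma.
\end{proof}

For $\Lambda\ge1$, let $Y_\Lambda$ be the set of $p\in\supp\mu$ such that $\mu(\BB(p,r))\le\Lambda r^2$ for all $r>0$. The integral $g(p)$ converges absolutely at these points.

\begin{lemma}\label{taylor}
There is a constant $C_\Lambda$ such that, for $p\in Y_\Lambda$ and $0<r<1/2$, the mean value over $y\in\BB(p,r)$ of
$$
|g(y)-g(p)|+r^{-1}\big|u(y)-u(p)-g(p)\cdot(y-p)\big|
$$
is at most $C_\Lambda\,r\log(1/r)$.
\end{lemma}

\begin{proof}
Consider the same mean value with $\mu$ replaced by a unit mass at $q\neq p$. If $|p-q|>2r$, it is at most $Cr|p-q|^{-2}$ by Taylor's formula. If $|p-q|\le2r$, it is at most $C|p-q|^{-1}$. Indeed, the means of $|y-q|^{-1}$ and of $|\log(|y-q|/r)|$ are then at most $C/r$ and $C$, respectively, and $|\log(r/|p-q|)|\le Cr/|p-q|$. So the mean value for $\mu$ is at most
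\begin{equation}\label{split}
Cr\int_{|p-q|>2r}\frac{d\mu(q)}{|p-q|^2}+C\int_{|p-q|\le2r}\frac{d\mu(q)}{|p-q|}.
\end{equation}
Splitting into dyadic shells, we see that the first term is $O(r\log(1/r))$ and the second is $O(r)$.
\end{proof}

\begin{lemma}\label{critical}
If $\mu$ is not planar, then the set $Z:=\{p\in Y_\Lambda\mid g(p)=0\}$ satisfies $\Ha^2(Z)=0$.
\end{lemma}

\begin{proof}
Suppose not. Then $Z$ has positive Hausdorff content, so for small $r$ a maximal $2r$-separated subset of $Z$ has at least $cr^{-2}$ points. The balls of radius $r$ about these points are disjoint, and they lie in a fixed ball $G$. By Lemma~\ref{taylor}, $|g|\le2C_\Lambda r\log(1/r)$ on at least half the volume of each. Hence the volume $v(t)$ of $\{y\in G\mid|g(y)|\le t\}$ satisfies $v(t)\ge c't/\log(1/t)$ for small $t$. It follows that
$$
\int_G\frac1{|g|}=\int_0^\infty\frac{v(t)}{t^2}\,dt=\infty,
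$$
contrary to Lemma~\ref{calib}(b).
\end{proof}

We call a set {\em rectifiable} if, apart from an $\Ha^2$-null set, it is covered by countably many Lipschitz surfaces.

\begin{theorem}\label{area}
Suppose $B\subset\R^3$ is compact with positive capacity. Then $\supp\mu_B$ is rectifiable, and
$$
\Ha^2(G\cap\supp\mu_B)\le\Ha^2(\partial G)
$$
for every bounded open set $G$ with Lipschitz boundary.
\end{theorem}

\begin{proof}
If $\mu$ is supported in a plane $\Pi$, then the orthogonal projection of $\partial G$ to $\Pi$ covers $G\cap\Pi$, and we are done. Assume that $\mu$ is not planar.

The points at which $\limsup_{r\to0}r^{-2}\mu(\BB(p,r))=\infty$ form an $\Ha^2$-null set \cite[Theorem 2.56]{AFP}. Together with (F1) and Lemma~\ref{critical}, this shows that $\Ha^2$-almost every $p\in\supp\mu$ lies in some $Y_\Lambda$ and satisfies $u(p)=L$ and $g(p)\ne0$. At such a point, Lemma~\ref{taylor} shows that $\zeta\mapsto(u(p+r\zeta)-L)/r$ converges to $g(p)\cdot\zeta$ in $L^1(\BB(0,1))$ as $r\to0$. Therefore $\{u>L\}$ has density $1/2$ at $p$.

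So, up to a null set, $\supp\mu$ lies in the essential boundary of $\{u>L\}$, which is the set of points where the density is neither $0$ nor $1$. By the theorems of De Giorgi and Federer \cite[Theorems 3.59 and 3.61]{AFP}, the essential boundary of a set of finite perimeter in $G$ is rectifiable in $G$, and its $\Ha^2$-measure in $G$ equals the perimeter. Lemma~\ref{calib}(a) completes the proof.
\end{proof}

\noindent{\bf Remark:}
Taking for $G$ a ball, or a small neighborhood of the convex hull of $B$, we get
$$
\Ha^2(\BB(p,r)\cap\supp\mu_B)\le4\pi r^2,\qquad \Ha^2(\supp\mu_B)\le\pi(\diam B)^2 .
$$
The second bound uses Cauchy's area formula and the isodiametric inequality. Spheres show that none of the constants can be lowered.

\section{Mean curvature}

By a {\em closed surface} we mean the boundary $S$ of a smooth bounded domain $\Omega$, with the outward normal. Theorem~\ref{minimal}, applied to small flat discs, shows that $\mu_{\overline\Omega}$ is supported on $S$. Hence $\mu_S=\mu_{\overline\Omega}$, and this measure is not planar.

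\begin{theorem}\label{density}
\begin{enumerate}
\item[(a)] Suppose $S$ is a smooth surface contained in $B$. Then $\mu_B|_S=\rho\,dA$, where $\rho=F^{\mu_B}/\pi$ almost everywhere on $S\cap\supp\mu_B$. In particular,
$$
\rho\le\frac{H^2}{4\pi}.
$$
\item[(b)] If $S$ is a closed surface, then $H>0$ at every point of the contact set of $S$, and hence at every point of $\supp\mu_S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $p\in S\cap\supp\mu$. By (F1), the left side of \eqref{jensen} is nonpositive for all small $r$. So there are arbitrarily small $t$ with
$$
\pi\mu(\DD_t)\le\int_{\DD_t}F^\mu dA\le\frac14\int_{\DD_t}H^2dA .
$$
Thus the lower derivative of $\mu|_S$ with respect to area is finite at every point of $S\cap\supp\mu$. This implies absolute continuity \cite[Theorem 2.12]{M}.

In isothermal coordinates we now have $\Delta u=\psi\in L^1_{\rm loc}$. By \eqref{lapeq} it remains to show that $\psi=0$ almost everywhere on $\{u=L\}$. This is a case of a general fact \cite{APR}, but here the proof is short. Center the coordinates at a Lebesgue point of $\psi$ that belongs to $\{u=L\}$ and is a density point of that set. Put $v_r(\zeta):=(L-u(r\zeta))/r^2$. These functions are nonnegative almost everywhere, so \eqref{jensen} shows that they are bounded in $L^1(\DD_1)$. Also $\Delta v_r\to-\psi(0)$ in $L^1(\DD_1)$. Hence the family is relatively compact in $L^1_{\rm loc}(\DD_1)$. It tends to zero in measure, and therefore in $L^1_{\rm loc}(\DD_1)$. So $\psi(0)=0$.

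(b) Take $B=\overline\Omega$, and suppose $H(p)\le0$. Near $p$, write $\Omega$ as the region below a graph $z=\gamma(\zeta)$ with $\nabla\gamma(0)=0$. Then $\Delta\gamma(0)=-2H(p)\ge0$. Near $p$, the graph
\begin{equation}\label{bend}
S':\quad z=\gamma(\zeta)-\tfrac14\Delta\gamma(0)\,|\zeta|^2
\end{equation}
lies in $\overline\Omega$, and its mean curvature $H'$ vanishes at $p$. By \eqref{cov}, on $S'$ we have
$$
F^\mu\le\tfrac12H'^2-\tfrac12\int a^2d\mu<0
$$
near $p$. Now \eqref{jensen} on $S'$, together with (F1), gives $u(p)<L$.
\end{proof}

\noindent{\bf Remark:}
Integrating the bound in (a) over a closed surface gives $\int_{\supp\mu_S}H^2dA\ge4\pi$, which contains Willmore's inequality.

\medskip
We next show that Theorem~\ref{density} is best possible at every germ.

\begin{theorem}\label{sharp}
Suppose $S_0$ is a smooth oriented surface, $p_0\in S_0$, $H(p_0)>0$, and $\eta>0$. Then there is a closed surface $S$, diffeomorphic to a sphere and agreeing with $S_0$ near $p_0$, such that $\supp\mu_S=S$ and $\mu_S$ has a continuous density $\rho$ with
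$$
\rho(p_0)>(1-\eta)\frac{H(p_0)^2}{4\pi}.
$$
\end{theorem}

\begin{proof}
After a similarity, $H(p_0)=1$ and $S_0$ is tangent to the unit sphere at its north pole $p_0$, with the same normal. Near $p_0$ the sphere is the graph of $\gamma_0(\zeta)=\sqrt{1-|\zeta|^2}$, and $S_0$ is the graph of $\gamma_0+\phi$, where $\phi$, $\nabla\phi$ and $\Delta\phi$ vanish at $0$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_j(\zeta):=\chi(j^{-1}\log(1/|\zeta|))$. Let $S_j$ be the sphere with $\gamma_0$ replaced by $\gamma_0+\chi_j\phi$. For large $j$ this surface agrees with $S_0$ over $|\zeta|\le e^{-2j}$, and differs from the sphere only over $|\zeta|\le e^{-j}$. Since
$$
|\nabla\chi_j|\le \frac{C}{j|\zeta|},\qquad|\nabla^2\chi_j|\le\frac{C}{j|\zeta|^2},
$$
we have $\nabla^2(\chi_j\phi)=\chi_j\nabla^2\phi+O(1/j)$. So the surfaces $S_j$ converge to the sphere in $C^1$, their curvatures are uniformly bounded, and their mean curvatures tend uniformly to $1$.

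It follows that the functions $a$ are uniformly bounded on $S_j\times S_j$. For each $\delta>0$ they tend to $1/2$, their value on the sphere, uniformly on $|p-q|\ge\delta$. By Theorem~\ref{density}(a), the measures $\mu_j:=\mu_{S_j}$ have uniformly bounded densities, so $\mu_j(\BB(p,\delta))\le C\delta^2$. Hence $F^{\mu_j}$ is continuous on $S_j$, and $F^{\mu_j}\to1/4$ uniformly.

Fix $j$ so large that $F^{\mu_j}>\max(0,(1-\eta)/4)$, and let $B=S=S_j$. As the density is bounded, $u$ is continuous, and so $u\le L$ on all of $S$. Suppose the minimum of $u$ on $S$ were less than $L$. It would be attained off the support, where $u$ is smooth and $\Delta_Su=-2F^\mu<0$, which is impossible. So $u\equiv L$ on $S$, and \eqref{lapeq} gives $d\mu=\pi^{-1}F^\mu dA$.
\end{proof}

In particular, the support may contain points of negative Gaussian curvature. The restriction to the outer half of a torus is therefore a global effect.

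\section{The torus}

Let $R>0$ and $A=\{R+e^{it}\mid|t|\le\pi/2\}$, where we identify the half-plane with a subset of the complex plane. By Corollary~\ref{rev}, for $R\ge1$ the measure $\mu_{\Gamma(A)}$ is the equilibrium measure of the whole torus with radii $R$ and $1$. We regard $\lambda=\lambda_A$ as a measure in the variable $t$. Put
$$
x(t):=R+\cos t,\qquad D:=2\Big|\sin\frac{t-\tau}2\Big|,\qquad E:=\sqrt{D^2+4x(t)x(\tau)} .
$$
By \cite[Section 3]{HSS}, the value of $-u$ at $R+e^{it}$ is
$$
W(t):=\int K(t,\tau)\,d\lambda(\tau),\qquad K(t,\tau):=\log\frac2{D+E}.
$$
This continuous function satisfies $W\ge-L$ on $[-\pi/2,\pi/2]$, with equality on $\supp\lambda$ \cite[Lemma 2]{HSS}. Define
$$
\Phi_R(t,\tau):=\frac{R^2x(\tau)D}{E^3},\qquad h(t,\tau):=\frac2E\Big(R\cos\frac{t-\tau}2+\cos\frac{t+\tau}2\Big).
$$

\begin{lemma}\label{ode}
We have $h(t,t)=1$ and $\partial_th=-2\sgn(t-\tau)\Phi_R(t,\tau)$. In the sense of distributions on $(-\pi/2,\pi/2)$,
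\begin{equation}\label{odeeq}
(xW')'=\frac{\cos t}2+\int\Phi_R(t,\tau)\,d\lambda(\tau)-\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi=(t-\tau)/2$, $\alpha=R\cos\phi+\cos((t+\tau)/2)$ and $\beta=R\sin\phi$. Then
$$
E^2=4(\alpha^2+\beta^2),\qquad \beta\,\partial_t\alpha-\alpha\,\partial_t\beta=-\tfrac12Rx(\tau).
$$
Since $h=\alpha/\sqrt{\alpha^2+\beta^2}$, the first two assertions follow. Next,
$$
K=-\arsinh\frac{|\sin\phi|}{\sqrt{x(t)x(\tau)}}-\frac12\log\big(x(t)x(\tau)\big).
$$
Using $x(t)\cos\phi+\sin t\sin\phi=\alpha$, we obtain
$$
x(t)\,\partial_tK=\tfrac12\big(\sin t-\sgn(t-\tau)h\big).
$$
One more differentiation gives $\frac12\cos t+\Phi_R-\delta_\tau$. Now integrate against $\lambda$.
\end{proof}

\subsection{The width of the band}

For $0<\theta<\pi/2$, let $T=T_{R,\theta}$ be the operator
$$
Tf(t):=\int_{-\theta}^\theta\Phi_R(t,\tau)f(\tau)\,d\tau\qquad(|t|\le\theta).
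$$
With $\rho_0(t):=\frac12\cos t$, set
$$
m(R,\theta):=\sum_{k=0}^\infty\int_{-\theta}^\theta T^k\rho_0\,dt\ \in(0,\infty].
$$
The term $k=0$ of this series is $\sin\theta$.

\begin{theorem}\label{torus}
For each $R>0$, the equation $m(R,\theta)=1$ has exactly one solution $\theta(R)\in(0,\pi/2)$. The support of $\lambda$ is $[-\theta(R),\theta(R)]$, and on it $\lambda$ has density $\sum_{k\ge0}T^k\rho_0$. The function $\theta(R)$ is strictly decreasing and tends to $\pi/2$ as $R\to0$. Furthermore,
\begin{equation}\label{explicit}
\cos\theta(R)\ge\frac R{2R+1}\qquad(R\ge1).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{odeeq}, on intervals free of $\supp\lambda$ the function $W$ is strictly convex in the variable $\int dt/x$. So the support has no gaps, and by symmetry it is an interval $[-\theta,\theta]$. (This much is \cite[Corollary 9]{HSS}.) Since $W$ is constant on the support, $\lambda$ has on $(-\theta,\theta)$ the density
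\begin{equation}\label{fred}
\rho=\rho_0+\int\Phi_R(\cdot,\tau)\,d\lambda(\tau).
\end{equation}
If $\theta=\pi/2$, the total mass would exceed $1$. So $\theta<\pi/2$. At an atom of $\lambda$, the function $xW'$ would jump downward, which cannot happen at an interior minimum of $W$. So $\lambda$ has no atoms, $\theta>0$, and $\rho=\rho_0+T\rho$. We also note, from the strict convexity, that
\begin{equation}\label{strict}
W(t)>-L\qquad(\theta<|t|\le\pi/2).
\end{equation}

Iteration gives $\rho=\sum_{k<n}T^k\rho_0+T^n\rho$, so the series $\sum T^k\rho_0$ converges. Since $\rho\le C\rho_0$ on $[-\theta,\theta]$, we have $0\le T^n\rho\le CT^n\rho_0\to0$. Thus $\rho=\sum T^k\rho_0$ and $m(R,\theta)=1$. All terms of $m$ are nondecreasing in $\theta$, and the first is strictly increasing. So the solution is unique.

For $t\ne\tau$ in $(-\pi/2,\pi/2)$,
$$
\partial_R\log\Phi_R=\frac2R+\frac1{x(\tau)}-\frac{6(x(t)+x(\tau))}{E^2}\ge\frac2R-\frac3{2x(t)}-\frac1{2x(\tau)}>0 .
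$$
Hence $m(R',\theta(R))>1$ for $R'>R$, and so $\theta(R')<\theta(R)$. For fixed $\theta<\pi/2$ we have $\Phi_R=O(R^2)$ on $[-\theta,\theta]^2$ as $R\to0$. So $m(R,\theta)\to\sin\theta<1$, and therefore $\theta(R)\to\pi/2$.

To prove \eqref{explicit}, let $R\ge1$ and now define $\theta$ by $\cos\theta=R/(2R+1)$. By Lemma~\ref{ode} and the symmetries of $h$,
$$
J(\tau):=\int_{-\theta}^\theta\Phi_R(t,\tau)\,dt=1-\frac{h(\theta,\tau)+h(\theta,-\tau)}2,
$$
and $J'(\tau)=\Phi_R(-\tau,\theta)-\Phi_R(\tau,\theta)$ for $|\tau|<\theta$. The function $D\mapsto D\,(D^2+4x(\theta)x(\tau))^{-3/2}$ increases while $D^2\le2x(\theta)x(\tau)$. Since $\cos\theta\ge1/3$, the values of $D$ that occur satisfy
$$
D^2\le4\sin^2\theta\le\tfrac{32}9\le2x(\theta)x(\tau).
$$
So the even function $J$ is nondecreasing on $[0,\theta]$, and $J\ge1-h(\theta,0)$. For our choice of $\theta$,
$$
h(\theta,0)^2=\frac{(R+1)^2}{(R+1)^2+R^2\tan^2(\theta/2)}=\frac{(R+1)(3R+1)}{(2R+1)^2}=\sin^2\theta .
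$$
Thus $\int Tf\ge(1-\sin\theta)\int f$ for $f\ge0$. It follows that $m(R,\theta)\ge\sin\theta\sum_k(1-\sin\theta)^k=1$, and so $\theta(R)\le\theta$.
\end{proof}

\subsection{The limit $R\to\infty$}

\begin{theorem}\label{limit}
As $R\to\infty$, $\theta(R)$ decreases to the unique root $\theta_\infty=1.004\ldots$ in $(0,\pi/2)$ of
$$
3\sin\theta+\theta\,(2-\cos\theta)=4 ,
$$
and $\lambda$ converges weak-star to $\frac18(3\cos t+2-\cos\theta_\infty)\,dt$ on $[-\theta_\infty,\theta_\infty]$.
\end{theorem}

\begin{proof}
Let $\theta:=\lim\theta(R)$. Since $\Phi_R\to D/8$ uniformly, \eqref{fred} shows that any weak-star limit point of the measures $\lambda$ has an even density $\rho$ on $[-\theta,\theta]$ with
$$
\rho(t)=\frac{\cos t}2+\frac14\int_{-\theta}^\theta\Big|\sin\frac{t-\tau}2\Big|\rho(\tau)\,d\tau .
$$
Apply $\partial_t^2+\frac14$, which takes $|\sin((t-\tau)/2)|$ to $\delta_\tau$. This gives $\rho''=-\frac38\cos t$, so $\rho=\frac38\cos t+b$ for a constant $b$. With $\kappa:=\int\cos(\tau/2)\rho(\tau)\,d\tau$, the integral equation and its derivative at $t=\theta$ read
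$$
\frac38\cos\theta+b=\frac{\cos\theta}2+\frac\kappa4\sin\frac\theta2,\qquad-\frac38\sin\theta=-\frac{\sin\theta}2+\frac\kappa8\cos\frac\theta2 .
$$
Hence $\kappa=2\sin(\theta/2)$ and $b=(2-\cos\theta)/8$. The condition $\int\rho=1$ is the stated equation, whose left side is strictly increasing on $(0,\pi/2)$.
\end{proof}

\noindent{\bf Remark:}
On every torus with $R\ge1$, the half-width of the band therefore lies between $57.5^\circ$ and $70.6^\circ$. We do not have a closed form for $\theta(R)$ at finite $R$.

\section{Riesz kernels}\label{rieszsec}

For $s>0$ write $U_s^\nu(p):=\int k_s(p,q)\,d\nu(q)$ and $V_s(B):=I_s(\mu_{s,B})$. The facts (F1) and (F3) remain true with $-U_s^\nu$, $-V_s(B)$ and $I_s$ in place of $u^\nu$, $L$ and $I_0$, except that sets of capacity zero now have dimension at most $s$. Let $\sigma$ be normalized area on the unit sphere.

\subsection{The range of the area bound}

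\begin{theorem}\label{riesz}
Let $d\ge3$ and $0\le s<d$. The inequality
$$
\Ha^{d-1}(G\cap\supp\mu_{s,B})\le\Ha^{d-1}(\partial G)
$$
holds for all compact $B\subset\R^d$ of positive $s$-capacity and all bounded open $G$ with Lipschitz boundary if and only if $s\le d-3$. In that range $\supp\mu_{s,B}$ is $(d-1)$-rectifiable.
\end{theorem}

\begin{proof}
Let $s\le d-3$ and $\mu=\mu_{s,B}$. We repeat the proof of Theorem~\ref{area}, with hyperplanes in place of planes. If $s>0$, use $u=-U_s^\mu/s$, $L=-V_s(B)/s$ and $\ell_\eps=-Q^{-s/2}/s$, where $Q=|p|^2+\eps^2$. In all cases $g(p)=\int(p-q)|p-q|^{-s-2}d\mu(q)$, and \eqref{trace} becomes
\begin{equation}\label{traces}
\Delta\ell_\eps-\partial_n^2\ell_\eps=\frac{(d-3-s)Q+(s+2)\big(\eps^2+(p\cdot n)^2\big)}{Q^{2+s/2}}\ge0 .
\end{equation}
So the proof of Lemma~\ref{calib} is unchanged. Define $Y_\Lambda$ by $\mu(\BB(p,r))\le\Lambda r^{d-1}$. The exponents $2$ and $1$ in \eqref{split} become $s+2$ and $s+1$, and Lemma~\ref{taylor} persists because $s+2\le d-1$. In Lemma~\ref{critical} there are now at least $cr^{1-d}$ balls, whose total volume is again at least a constant times $r$. Finally, sets of $s$-capacity zero are $\Ha^{d-1}$-null, so the proof of Theorem~\ref{area} applies.

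If $d-2<s<d$, the equilibrium measure of a ball has positive density throughout the ball \cite{L}, and the inequality fails.

Let $d-3<s\le d-2$. Choose $\phi\in C_c^\infty(\R^{d-1})$ with $\phi(0)=0$, $\nabla\phi(0)=0$ and $\Delta\phi(0)>d-1$. Let $S_j$ be the unit sphere with $\gamma_0(\zeta)=\sqrt{1-|\zeta|^2}$ replaced near the north pole by $\gamma_0(\zeta)+j^{-2}\phi(j\zeta)$. The mean curvature of $S_j$ at the pole is negative, so pushing $S_j$ outward there reduces its area. Hence some smooth bounded open set $G\supset S_j$ has $\Ha^{d-1}(\partial G)<\Ha^{d-1}(S_j)$. It suffices to show that $\mu_j:=\mu_{s,S_j}$ has full support for large $j$.

The surfaces $S_j$ converge to the sphere in $C^1$. So $V_s(S_j)\to I_s(\sigma)$, and $\mu_j\to\sigma$ by (F3) and uniqueness. Their curvatures are uniformly bounded, so $|(p-q)\cdot n(p)|\le C|p-q|^2$ on $S_j$. With \eqref{traces} at $\eps=0$, this gives for distinct $p,q\in S_j$
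$$
\Delta_{S_j}|p-q|^{-s}\ge s(s+3-d)|p-q|^{-s-2}-C|p-q|^{-s}\ge c|p-q|^{-s-2}-C',
$$
where $c>0$ and $C'$ do not depend on $j$. Since $s+2>d-1$, we have $U_{s+2}^\sigma=\infty$ on the sphere. By (F3), $\inf_{S_j}U_{s+2}^{\mu_j}\to\infty$. So for large $j$ the function $U:=U_s^{\mu_j}$ satisfies $\Delta_{S_j}U>0$ on $S_j\setminus\supp\mu_j$.

Let $p\in\supp\mu_j$. The mean of $k_s(\cdot,q)$ over $S_j\cap\BB(p,r)$ is at most $Ck_s(p,q)$. By dominated convergence, the means of $U$ over these sets tend to $U(p)$ as $r\to0$. So (F1) gives $U=V_s(S_j)$ at every point of the support. By the continuity principle (a potential whose restriction to the support is continuous is continuous everywhere \cite[Theorem 1.7]{L}), $U$ is continuous, and $U\ge V_s(S_j)$ on $S_j$. If $S_j\setminus\supp\mu_j$ were nonempty, $U|_{S_j}$ would attain its maximum at a point of that set, where its Laplacian is positive. This is impossible.
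\end{proof}

\subsection{The case $0<s<1$ in $\R^3$}

Although the area bound fails in $\R^3$ for $s>0$, part of the outer boundary can still be empty. Part (a) below confirms the numerical observation, reported in \cite{HSS,BrHS}, that this happens on a torus for small $s$. Part (b) was proved in \cite{BrHS} for $s<1/3$ and conjectured there for all $s<1$.

\begin{proposition}
\begin{enumerate}
\item[(a)] Let $S\subset\R^3$ be a closed surface. Every neighborhood of its contact set contains $\supp\mu_{s,S}$ for all small $s>0$. In particular, for small $s$ this support lies in $\{H>0\}$, and on a torus with $R>1$ it misses the inner half.
\item[(b)] For each $0<s<1$ there is a set of revolution whose $s$-equilibrium measure is supported on a proper subset of its outer boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The kernels $(k_s-1)/s$ decrease to $k_0$ as $s\downarrow0$, and $\mu_S$ has bounded density. Hence
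$$
-L\le I_0(\mu_{s,S})\le\frac{V_s(S)-1}s\le\frac{I_s(\mu_S)-1}s\to-L ,
$$
and so $\mu_{s,S}\to\mu_S$. On $\supp\mu_{s,S}$ we have $-u^{\mu_{s,S}}\le(V_s(S)-1)/s$. By (F3), every limit of points of these supports, as $s\to0$, lies in the contact set. That set lies in $\{H>0\}$ by Theorem~\ref{density}(b). For the torus it is the band $|t|\le\theta(R)$, by \eqref{strict} and Theorem~\ref{minimal}.

(b) Let $A_\delta:=\{e^{it}\mid|t|\le\pi/2-\delta\}\cup[1/2,1]$. The set $B_\delta:=\Gamma(A_\delta)$ is its own outer boundary. The potential $U_s^\sigma$ is continuous, equals $I_s(\sigma)$ on the sphere, and is strictly superharmonic inside. So $U_s^\sigma>I_s(\sigma)$ in the open ball, and $\sigma$ is the $s$-equilibrium measure of the closed ball. Testing with the normalized restriction of $\sigma$ to $B_\delta$, we see that $V_s(B_\delta)\to I_s(\sigma)$ as $\delta\to0$. Hence $\mu_{s,B_\delta}\to\sigma$. By (F1) and (F3), $\supp\mu_{s,B_\delta}$ misses $\Gamma([1/2,3/4])$ for small $\delta$.
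\end{proof}

\section{Discrete minimum energy problems}

We return to $d=3$ and $s=0$. The exclusions in Theorems~\ref{minimal} and~\ref{density}(b) hold for every $N$, not only in the limit.

\begin{proposition}
Let $\omega_N$, $N\ge2$, be optimal on $B$. Then $\omega_N$ meets no minimal surface spanned by $B$. If $B$ is a closed surface, then $H>0$ at each point of $\omega_N$.
\end{proposition}

\begin{proof}
Fix $p\in\omega_N$, and let $\nu$ be the normalized counting measure of the other points. Then $u^\nu$ attains its maximum over $B$ at $p$.

Suppose $p$ lies on a minimal surface $\Sigma$ spanned by $B$. By \eqref{maxpr} and the strong maximum principle, $u^\nu$ is constant on $\Sigma$. Fix $q\in\supp\nu$. By \eqref{lapeq}, the vector field $y\mapsto y-q$ is tangent to an embedded piece of $\Sigma$ through $p$. So $\Sigma$ contains a segment of the line through $p$ and $q$. On this line $\exp(2(N-1)u^\nu)$ is a polynomial that vanishes at $q$ and is a positive constant on a segment, a contradiction.

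Now let $B=\partial\Omega$ be a closed surface. By the first part, optimal configurations on $\overline\Omega$ lie on $B$, so $\omega_N$ is optimal on $\overline\Omega$. If $H(p)\le0$, then on the surface $S'$ of \eqref{bend} we have
$$
0\ge\Delta_{S'}u^\nu(p)=2\int a(p,q)^2\,d\nu(q).
$$
So $\supp\nu$ lies in the tangent plane at $p$. But then $u^\nu$ increases strictly along the inward normal from $p$, contrary to maximality.
\end{proof}

\end{document}
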